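\documentclass[oneside,12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\def\l{\langle}\def\r{\rangle}
\def\le{\leqslant}\def\ge{\geqslant}
\def\FF{{\mathbb F}}\def\ZZ{{\mathbb Z}}
\def\calD{{\mathcal D}}\def\calI{{\mathcal I}}
\def\C{{\bf C}}\def\Z{{\bf Z}}\def\G{{\bf G}}
\def\Aut{{\rm Aut}}\def\Out{{\rm Out}}\def\Hom{{\rm Hom}}
\def\HA{{\rm HA}}\def\AS{{\rm AS}}\def\TW{{\rm TW}}
\def\PSL{{\rm PSL}}\def\PGL{{\rm PGL}}\def\GL{{\rm GL}}
\def\SigmaL{{\rm \Sigma L}}\def\rk{{\rm rank}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title[Smooth quasiprimitive coverings]{Smooth Quasiprimitive Coverings of Unicellular Regular Dessins}
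\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Chen, Fan, Li and Zhu, a face-quasiprimitive regular dessin which smoothly covers a unicellular dessin has automorphism group $N{:}\ZZ_\ell$ of type $\HA$, $\TW$ or $\AS$.
The converse is proved here for all such groups once $\ell$ exceeds an absolute constant.
For a nonabelian socle $N=T^k$, the necessary condition $\ell\ge5$ is shown to be sufficient when $k\ge3$, when $T$ has large Lie rank, and when the group is an extension of $\PSL(2,q)$ by field automorphisms.
In particular, $\SigmaL(2,2^\ell)$ is a smooth covering of $\ZZ_\ell$ for every $\ell\ge5$.
\end{abstract}

\maketitle

\section{Introduction}

A {\it dessin} is a bipartite graph, with black and white vertices, cellularly embedded in a closed oriented surface.
It is {\it regular} if its automorphism group $G$ is transitive on edges.
A regular dessin is determined by $G$ and the rotations $b,w$ about the two ends of an edge, and is written $\calD(G,b,w)$.
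Every generating pair of a finite group arises in this way, and the faces correspond to the cosets of $\l bw\r$.
The dessin is {\it unicellular} if it has one face.
It is {\it face-quasiprimitive} if $G$ is faithful on faces and all non-trivial normal subgroups of $G$ are transitive on them.

For $N\lhd G$, the quotient of $\calD=\calD(G,b,w)$ is $\calD_N=\calD(G/N,bN,wN)$.
The induced covering of surfaces is unramified exactly when
\begin{equation}\label{smooth}
\l b\r\cap N=\l w\r\cap N=\l bw\r\cap N=1.
\end{equation}
In this case $\calD$ is called a {\it smooth covering} of $\calD_N$, and $G$ a {\it smooth covering} of $G/N$.
We refer to \cite{CFLZ} for these notions.

\subsection{Face-quasiprimitive coverings}\

Chen, Fan, Li and Zhu \cite[Theorem~1.7]{CFLZ} showed that if $\calD$ is face-quasiprimitive and smoothly covers $\calD_N$, where $N$ is the socle of $G$, then $\calD_N$ is unicellular and $G=N{:}\ZZ_\ell$ has O'Nan--Scott--Praeger type $\HA$, $\TW$ or $\AS$.
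In the other direction, their theorem lists three families: the groups of type $\HA$ with $\ell\ge3$, the wreath products $T\wr\ZZ_\ell$ with $\ell\ge5$ (their construction takes $\ell$ odd), and $\SigmaL(2,2^\ell)$ with $\ell\ge5$ prime.
They left open the case of $\SigmaL(2,2^\ell)$ with $\ell$ composite, and asked which almost simple groups $T.\ZZ_\ell$ with $\ell\ge5$ are smooth coverings of $\ZZ_\ell$ \cite[Problem~1.8]{CFLZ}.
The dessins of type $\HA$ were also classified, in dual form, by Jones and Ma\v{c}aj \cite{JM}, and smooth coverings with central kernel were studied by Chen, Lubotzky and Tiep \cite{CLT}.

Our concern is with the types $\AS$ and $\TW$.

\begin{definition}\label{def:G}
Let $G=N{:}\l g\r$ with $|g|=\ell$, where $N=T^k$ is the unique minimal normal subgroup of $G$ and $T$ is nonabelian simple.
On the cosets of $\l g\r$, the group $G$ is quasiprimitive of type $\AS$ if $k=1$, and of type $\TW$ if $k\ge2$.
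We call $G$ {\it realizable} if it is the automorphism group of a face-quasiprimitive regular dessin $\calD$ which smoothly covers $\calD_N$.
Equivalently, $G=\l b,w\r=N\l bw\r$ for some $b,w$ satisfying \eqref{smooth}.
\end{definition}

\begin{theorem}\label{main}
There is an absolute constant $c$ such that the following holds for every group $G=T^k{:}\ZZ_\ell$ in Definition~$\ref{def:G}$.
If $\ell\le4$, then $G$ is not realizable.
If $\ell\ge5$, then $G$ is realizable in each of the following cases:
\begin{enumerate}[{\rm(i)}]
\item $k\ge3$;
\item $T$ is of Lie type and has rank greater than $c$;
\item $\ell>c$.
\end{enumerate}
\end{theorem}

There is no restriction here on the field of definition of $T$, or on the way in which diagonal, graph and field automorphisms enter $g$.
Combined with the known affine case, part~(iii) turns the theorem of \cite{CFLZ} into a characterization.

\begin{corollary}\label{cor:iff}
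Let $\ell>c$.
The automorphism groups of the face-quasiprimitive regular dessins which smoothly cover a unicellular dessin of face length $2\ell$ are precisely the quasiprimitive groups with regular socle and point stabilizer $\ZZ_\ell$.
\end{corollary}

If $\ell$ is a prime power, every generating pair of $\ZZ_\ell$ contains a generator, so every smooth covering of $\ZZ_\ell$ splits.
We therefore have the following contribution to \cite[Problem~1.8]{CFLZ}.

\begin{corollary}\label{cor:AS}
Let $G=T.\ZZ_\ell$ be almost simple with socle $T$ and $\ell\ge5$.
Suppose that $\ell>c$ or that $T$ has Lie rank greater than $c$.
Then $G$ is the group of a regular dessin $\calD$ which smoothly covers a unicellular quotient $\calD_T$ if and only if $G$ splits over $T$.
If $\ell$ is a prime power, then $G$ is a smooth covering of $\ZZ_\ell$ if and only if it splits over $T$.
\end{corollary}

\subsection{Field automorphisms}\

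More can be said for field automorphisms.
For $k=1$, say that $g$ has {\it Frobenius type} if $T=\G^{F^\ell}/\Z(\G^{F^\ell})$ and $g$ is induced by $F$, where $\G$ is a simple simply connected algebraic group over a finite field and $F$ is its Frobenius map.
This includes all field automorphisms of the untwisted groups, but does not include the Suzuki and Ree groups.

\begin{theorem}\label{field}
Let $G=T{:}\l g\r$ be almost simple, with $|g|=\ell\ge5$.
\begin{enumerate}[{\rm(i)}]
\item Among the groups $G$ with $g$ of Frobenius type, all but finitely many are realizable.
\item If $T=\PSL(2,q)$ and $g$ is a field automorphism, then $G$ is realizable.
In particular, $\SigmaL(2,2^\ell)$ is a smooth covering of $\ZZ_\ell$ for every $\ell\ge5$.
\end{enumerate}
\end{theorem}

{\noindent\bf Remarks on Theorems~\ref{main} and~\ref{field}:}
\begin{enumerate}[{\rm(a)}]
\item For given $\ell$, all our dessins cover the same unicellular dessin $\calD(\l g\r,g^2,g^{-1})$, of genus $\lfloor(\ell-1)/2\rfloor$.
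This dessin, and the idea of writing one element as a commutator with two different powers of $g$, both appear in \cite[Section~5]{CFLZ}.

\item Our main device is an element $t$ commuting with $t^g$.
It is suggested by the Dicks--Leary presentation \cite{DL} of the Bestvina--Brady group of a cycle; see also \cite{SDS}.
Placing two generators in different coordinates of one element goes back to B.\,H.~Neumann and H.~Neumann \cite{NN}.
The counting in Section~\ref{sec:bounded} follows the approach of Liebeck and Shalev \cite{LS}.

\item We have not computed $c$.
Some results we quote depend on the classification of finite simple groups.
\end{enumerate}

The theorems leave the following question open.

\begin{problem}
Is $G$ always realizable when $k\le2$, $5\le\ell\le c$, and $T$ is of Lie type and rank at most $c$?
\end{problem}

Section~\ref{sec:comm} develops the construction from commuting conjugates and settles the case $k\ge3$.
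Groups of large rank and of bounded rank are treated in Sections~\ref{sec:large} and~\ref{sec:bounded}.
Section~\ref{sec:psl2} deals with $\PSL(2,q)$ and completes the proofs of the two theorems.

\section{Coverings from commuting conjugates}\label{sec:comm}

Let $G$ be as in Definition~\ref{def:G}, and identify $T$ with one factor of $N$.
Let $\alpha$ be the automorphism of $T$ induced by $g^k$, and put $m=\ell/k$.
If $\alpha^j$ is inner, then $g^{kj}$ is inner on every factor of $N$, and so $g^{kj}\in N\cap\l g\r=1$.
Thus $\alpha$ has order $m$ both in $\Aut(T)$ and in $\Out(T)$.
If $h\in T$ and $(h\alpha)^m=1$, then $\l hg\r$ is another complement to $N$, and it gives $h\alpha$ in place of $\alpha$.
We refer to this change as {\it adjusting} $\alpha$.

\begin{lemma}\label{pair}
If $\ell\le4$, then $G$ is not realizable.
If $G=\l x,y\r$ with $x,y\in Ng$, $|x|=|y|=\ell$ and $|xy|=|g^2|$, then $G$ is realizable.
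\end{lemma}
\begin{proof}
For $\ell\le4$, condition \eqref{smooth} forces $(|b|,|w|,|bw|)$ to be a permutation of $(1,\ell,\ell)$, $(3,3,3)$ or $(2,4,4)$.
The corresponding triangle groups are soluble.
For the second statement, take $b=xy$ and $w=y^{-1}$.
\end{proof}

\subsection{Admissible elements}\

In this subsection $g$ is an automorphism of order $\ell$ of a finite group $L$.
For an element or subgroup $x$ of $L$, we write $x_i=x^{g^i}$.
For $t\in L$, put
\[X=t_2^{-1}t_0\quad\mbox{and}\quad H(t)=\l X_i\mid i\in\ZZ\r.\]
Thus $t_i^{-1}t_j\in H(t)$ whenever $i-j$ is even.
Call $t$ {\it admissible} if
\[[t_0,t_1]=1\quad\mbox{and}\quad t_0t_2^{-1}\in H(t).\]
For odd $\ell$ the second condition follows from the first, since then $t_it_{i+1}^{-1}=t_{i+1+\ell}^{-1}t_i\in H(t)$ for all $i$.

\begin{lemma}\label{admissible}
If $t\in N$ is admissible and the elements $t_i$ generate $N$, then $G$ is realizable.
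\end{lemma}
\begin{proof}
Since $t_1$ and $t_2$ commute, we have
\begin{equation}\label{identity}
g^{t_1t_0}=g\,(t_2t_1)^{-1}t_1t_0=gX,\qquad (g^2)^{t_0}=g^2X.
\end{equation}
So $x=g$ and $y=gX$ have the orders required in Lemma~\ref{pair}, and they generate $H\l g\r$, where $H=H(t)$.

By admissibility, $t_it_j^{-1}\in H$ whenever $i-j$ is even.
For even $i$, it follows that $t_0X_it_0^{-1}=(t_0t_{i+2}^{-1})(t_it_0^{-1})\in H$.
For odd $i$, the element $t_{i+1}$ commutes with $X_i$, so $t_0X_it_0^{-1}=hX_ih^{-1}$ with $h=t_0t_{i+1}^{-1}\in H$.
Hence $H\lhd\l t,g\r=G$.
If $H=1$, then $N=\l t_0,t_1\r$ is abelian, which is false.
Therefore $H=N$.
\end{proof}

The next lemma combines a quasisimple subgroup and an involution into one admissible element.

\begin{lemma}\label{seed}
Let $\ell\ge5$, let $A=\l a,b\r\le L$ be quasisimple, and let $u\in L$ with $u^2=1$.
Assume that
\begin{enumerate}[{\rm(1)}]
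\item $[A,A_i]=1$ for $1\le i\le6$ with $i\not\equiv0\pmod\ell$;
\item $[u,A_i]=1$ for $|i|\le6$ with $i\not\equiv3\pmod\ell$, and $[u,b_3]=[u,u_1]=1$;
\item $a^{|b||u|}\notin\Z(A)$;
\item $A/\Z(A)$ is not a section of $\l u_0,u_2,u_4\r$.
\end{enumerate}
Then $t=a_0b_2u$ is admissible, and $\l t_i\mid i\in\ZZ\r=\l A_i,u_i\mid i\in\ZZ\r$.
\end{lemma}
\begin{proof}
By (1) and (2), the elements $a_0,b_2,u_0$ commute with each other and with $a_1,b_3,u_1$.
Hence $[t_0,t_1]=1$, and $t^{|b||u|}=a^{|b||u|}$ is a non-central element of $A$.
Also $t_0$ and $t_{-2}$ normalize $A$, acting on it as $a$ and $b$ do.
So the group generated by the $t_i$ contains $A$, hence every $A_i$, and hence every $u_i$.

It remains to prove that $t_0t_2^{-1}\in H(t)$ when $\ell$ is even.
Put $z=a^{-1}b$.
The group $\l u_0,u_2,u_4\r$ centralizes $A_0,A_2,A_4,A_6$, and
\[X_0=a_0\,z_2\,b_4^{-1}\cdot u_2u_0,\qquad X_2=a_2\,z_4\,b_6^{-1}\cdot u_4u_2.\]
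A word in $X_0,X_2$ can thus be evaluated one commuting factor at a time.
Each factor gives a homomorphism from the free group of rank two.
The homomorphism $\pi_2$ belonging to $A_2$ sends the free generators to $(z,a)$.
The others send them to
\[(u_2u_0,u_4u_2),\qquad (b^{-1},z),\qquad (a,1),\qquad (1,b^{-1}),\]
except that for $\ell=6$ the last two pairs merge into $(a,b^{-1})$.

Let $\pi$ be one of these other homomorphisms, and suppose that $\pi_2(\ker\pi)\le\Z(A)$.
Then the image of $\pi$ maps onto $\bar A=A/\Z(A)$, with the listed pair going to $(\bar z,\bar a)$.
This is impossible for the first pair by (4), and for the pairs generating cyclic groups.
For $(b^{-1},z)$ and $(a,b^{-1})$ we obtain an automorphism of $\bar A$, which shows that $|\bar a|=|\bar b|$, contrary to (3).
Hence $\pi_2(\ker\pi)=A$ in every case.

The intersection of these kernels contains their iterated commutator, and $A$ is perfect.
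So $\pi_2$ maps the intersection onto $A$, which means that $A_2\le\l X_0,X_2\r$.
Thus $H(t)$ contains all the $A_i$, and so also $u_2u_0$.
Therefore it contains $t_0t_2^{-1}=a_0b_2\,(u_2u_0)^{-1}\,b_4^{-1}a_2^{-1}$.
\end{proof}

\subsection{TW type}\

We use the following theorem of Burness, Guralnick and Harper \cite[Theorem~1]{BGH}, due to Guralnick and Kantor \cite{GK} for simple groups:
\begin{quote}
$(*)$ If every proper quotient of a finite group is cyclic, then every non-identity element belongs to a generating pair.
\end{quote}

\begin{proposition}\label{k>2}
If $k\ge3$ and $\ell\ge5$, then $G$ is realizable.
\end{proposition}
\begin{proof}
Suppose that $\alpha\ne1$.
By $(*)$, there is $t\in T$ with $\l t,\alpha\r=T{:}\l\alpha\r$.
The $\l\alpha\r$-conjugates of $t$ generate $T$, so the $t_i$ generate $N$.
As $k\ge3$, the element $t_0$ commutes with $t_1$ and $t_2$.
Thus $t_0t_2^{-1}=X$, and $t$ is admissible.

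Suppose that $\alpha=1$, so that $k=\ell$.
By $(*)$, we have $T=\l a,b\r$ with $|b|=2$, and then $a^2\ne1$.
Apply Lemma~\ref{seed} with $A=T$ and $u=1$.
In both cases, Lemma~\ref{admissible} gives the result.
\end{proof}

\begin{lemma}\label{k=2}
If $k=2$ and $T{:}\l\alpha\r=\l\alpha,\alpha^t\r$ for some $t\in T$, then $G$ is realizable.
\end{lemma}
\begin{proof}
Here $[t_0,t_1]=1$, so \eqref{identity} holds.
The $\l\alpha\r$-conjugates of $X=\alpha^{-1}\alpha^t$ generate $T$.
Hence $\l g,gX\r=G$, and Lemma~\ref{pair} applies.
\end{proof}

From now on $k\le2$ and $\ell\ge5$.
Then $\Out(T)$ has an element of order $m\ge3$, so $T$ is of Lie type, in characteristic $p$ say.

\section{Classical groups of large rank}\label{sec:large}

We treat all classical groups together.
Let $V$ be a free module of rank $n\ge10$ over a ring $K$, with a nondegenerate form $(\ ,\ )$ of one of the following kinds:
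\begin{itemize}
\item $K=\FF_q$, and the form is alternating or is the polar form of a quadratic form $Q$;
\item $K=\FF_{q^2}$ or $\FF_q\times\FF_q$, and the form is Hermitian for the involution of $K$ with fixed field $\FF_q$.
\end{itemize}
When $K=\FF_q\times\FF_q$, the isometry group is $\GL(n,q)$, and $V$ is the sum of its natural module and the dual module.

A {\it subspace} means a $K$-submodule.
A vector $v$ is {\it singular} if $(v,v)=0$ and, in the orthogonal case, $Q(v)=0$.
Singular vectors $e,f$ with $(e,f)=1$ form a {\it hyperbolic pair} and span a {\it hyperbolic plane}.
An orthogonal sum of such planes is called {\it hyperbolic}.
For a nondegenerate subspace $U$, let $\Omega(U)$ be the derived group of the isometry group of $U$, acting trivially on $U^\perp$.

Let $T=\Omega(V)/\Z(\Omega(V))$.
By \cite[Chapter~2]{KL}, $\alpha$ is induced by a bijection of $V$, also denoted by $\alpha$, which is semilinear for an automorphism $\theta$ of $K$ preserving $\FF_q$, and which satisfies
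\[(v\alpha,v'\alpha)=\mu\,(v,v')^\theta\quad\mbox{for a fixed }\mu\in\FF_q^\times,\]
and likewise for $Q$.
The map $\alpha^m$ is a scalar.
The order in $\Out(T)$ of a $K$-linear similarity divides $4(q^2-1)$, and it is prime to $p$ unless $V$ is orthogonal and $p=2$.
We reserve the word {\it submodule} for $\alpha$-invariant subspaces, and use {\it generated} in the corresponding sense.

\begin{lemma}\label{chain}
Let $U_1,\dots,U_r$ be nondegenerate subspaces of rank at least $10$ which span $V$.
Suppose that each $U_i$ with $i>1$ shares a hyperbolic plane with an earlier $U_j$.
Then the groups $\Omega(U_i)$ generate $\Omega(V)$.
\end{lemma}
\begin{proof}
Fix a hyperbolic pair $e,f$ in $U_1$.
Each $\Omega(U_i)$ is transitive on the hyperbolic pairs in $U_i$.
So there are elements $h_i\in\l\Omega(U_j)\mid j<i\r$ with $e,f\in U_ih_i$.
Since $V(h_i-1)\subseteq U_1+\dots+U_{i-1}$, the subspaces $U_ih_i$ still span $V$.

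For nondegenerate $U$ containing $e$ and $f$, let $R_e(U)\le\Omega(U)$ be the unipotent radical of the stabilizer of $Ke$.
There is a natural epimorphism from $R_e(V)$ to the additive group $\l e,f\r^\perp$, and $R_e(U)$ is the full preimage of $U\cap\l e,f\r^\perp$.
Hence the groups $R_e(U_ih_i)$ generate $R_e(V)$, and similarly for $f$.
The opposite unipotent radicals $R_e(V)$ and $R_f(V)$ generate $\Omega(V)$.
\end{proof}

\subsection{Frames}

\begin{definition}
A {\it frame} consists of a hyperbolic subspace $P$ and vectors $s_1,\dots,s_d$, spanning a subspace $S$, such that $d$ is a positive multiple of $4$ and
\begin{enumerate}[{\rm(F1)}]
\item $P\perp P\alpha^i$ for $1\le i\le9$ with $m\nmid i$;
\item $S\perp P\alpha^i$ for $|i|\le9$;
\item $P$ and $S$ together generate $V$;
\item $\rk P\ge100d$.
\end{enumerate}
\end{definition}

We shall show that frames exist in large rank, after adjusting $\alpha$.

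\begin{lemma}\label{split}
After adjusting $\alpha$, we have $V=(E\oplus E')\perp V_0$, where $E,E'$ are totally singular semisimple submodules and $V_0$ is a submodule generated by four vectors.
\end{lemma}
\begin{proof}
First let $V$ be orthogonal with $p=2$.
Write $V=(E\oplus E')\perp V_0$, with $E,E'$ totally singular subspaces and $V_0$ a plane.
The standard complement to $T$ in $\Aut(T)$ preserves $V_0$ and fixes dual bases of $E$ and $E'$.
(For minus type, take $V_0=\FF_{q^2}$ with the norm form, on which a generator of the complement acts by squaring.)
We adjust $\alpha$ to lie in this complement.

In the other cases, $V$ is semisimple.
To see this, let $j=|\theta|$.
The linear map $\alpha^j$ has order prime to $p$, since $\l\alpha\r\cap T=1$ in $\Aut(T)$.
As the trace from $K$ to $K^\theta$ is onto, there is $\xi\in K$ with $\sum_{0\le i<|\alpha|}\xi^{\theta^i}=1$.
If $\pi$ is a $K$-linear projection onto a submodule, then so is $\sum_i\alpha^{-i}(\xi\pi)\alpha^i$, and the latter commutes with $\alpha$.

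Choose totally singular submodules $E,E'$ with $E\oplus E'$ nondegenerate and as large as possible, and let $V_0$ be its orthogonal complement.
By maximality, any two totally singular simple submodules of $V_0$ are orthogonal.
So their sum $J$ is totally singular.
Write $V_0=J\oplus J'$ with $J'$ a submodule.

Suppose that a simple module $M$ has multiplicity at least $3$ in $J'$, and let $|{\rm End}(M)|=p^a$.
The sesquilinear forms on $M$ which transform under $\alpha$ as $(\ ,\ )$ does correspond to homomorphisms from $M$ to its dual, which is simple.
They therefore form an $\FF_p$-space of dimension at most $a$.
Pulling back $(\ ,\ )$ is a homogeneous quadratic map to this space from $\Hom(M,J')$, which has dimension at least $3a$.
By the Chevalley--Warning theorem, the map has a non-trivial zero.
So $J'$ has a totally singular simple submodule, a contradiction.

Thus all multiplicities in $J'$ are at most $2$.
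The same holds for $J$, which is dual to the quotient $V_0/(V_0\cap J^\perp)$ of $J'$.
A semisimple module with multiplicities at most $4$ is generated by four vectors.
\end{proof}

\begin{lemma}\label{few}
If $V$ is generated by $s_1,\dots,s_d$, where $4\mid d$ and $n\ge20000d$, then these vectors belong to a frame.
\end{lemma}
\begin{proof}
Suppose that $P$ is hyperbolic, possibly zero, has rank less than $100d$, and satisfies (F1) and (F2).
It suffices to enlarge $P$ by a hyperbolic plane, keeping these two conditions.
Put $B=\sum_{|i|\le18}(P+S)\alpha^i$, so that $|B|\le q^{7500d}$.
We first find $e\in B^\perp$ such that
\begin{enumerate}[{\rm(a)}]
\item $e$ is singular and $(e,e\alpha^i)=0$ for $1\le i\le18$;
\item the vectors $e\alpha^i$ with $|i|\le18$ are $K$-linearly independent modulo $B$.
\end{enumerate}
Warning's second theorem \cite[Chapter~6]{LN} implies that $j$ quadratic forms on an $\FF_p$-space vanish simultaneously on a proportion at least $p^{-2j}$ of it.
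Condition (a) consists of at most $19\log_p|K|$ such forms.
So the vectors of $B^\perp$ satisfying (a) form a proportion at least $q^{-7500d-76}$ of $V$.

If (b) fails, then $\psi(e)\in B$ for one of at most $q^{74}$ additive maps $\psi(v)=\sum_{|i|\le18}\xi_i(v\alpha^i)$, where the $\xi_i$ are not all zero.
We may assume that all $\xi_i$ lie in $\varepsilon K$ for a primitive idempotent $\varepsilon$ of $K$.
By repeatedly cancelling the highest power of $\alpha$, every element of $\varepsilon V$ can be reduced modulo $\psi(V)$ to an $\varepsilon K$-combination of the vectors $s_j\alpha^i$ with $0\le i<36$.
Hence $|\psi(V)|\ge q^{n-36d}$.
So (b) fails for a proportion at most $q^{74+7536d-n}$ of $V$.
As $n>15036d+150$, the vector $e$ exists.

By (b), there is $f'\in B^\perp$ with $(e,f')=1$ and $(e\alpha^i,f')=0$ for $1\le|i|\le18$.
Put $f=f'+\sum_{j=0}^9\eta_j(e\alpha^j)$.
For $1\le i\le9$ we have
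\[(f,f\alpha^i)=(f',f'\alpha^i)+\eta_i\,(e\alpha^i,f'\alpha^i),\]
and $(e\alpha^i,f'\alpha^i)$ is a unit.
Choose $\eta_1,\dots,\eta_9$ to make these values zero, and $\eta_0$ to make $f$ singular.
The hyperbolic plane $\l e,f\r$ is then orthogonal to its images under $\alpha,\dots,\alpha^9$, and to $(P+S)\alpha^i$ for $|i|\le9$.
\end{proof}

\begin{proposition}\label{frame}
There is an absolute constant $n_0$ such that, if $n\ge n_0$, then a frame exists after adjusting $\alpha$.
\end{proposition}
\begin{proof}
Let $\theta$ have order $\nu$ on $\FF_q$, with fixed subfield $\FF_0$.
Take the decomposition in Lemma~\ref{split}.

Each monic divisor $\Lambda\in\FF_0[x]$ of $x^m-1$, of degree $\lambda\ge1$ and with companion matrix $C$, gives an adjustment as follows.
Write $E=M^{2\lambda}\oplus E_1$, where all multiplicities in $E_1$ are less than $2\lambda$, and dually $E'=(M')^{2\lambda}\oplus E_1'$.
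Then $V_1=(E_1\oplus E_1')\perp V_0$ is generated by $4\lambda+4$ vectors.
Let $\GL(2\lambda,\FF_0)$ act naturally on $M^{2\lambda}=M\otimes\FF_0^{2\lambda}$, contragrediently on $(M')^{2\lambda}$, and trivially on $V_1$.
It acts by isometries commuting with $\alpha$.
The element $h={\rm diag}(C,C^{-1})$ is a commutator in this group, and $h^m=1$.
So $h\in\Omega(V)$, and we may replace $\alpha$ by $h\alpha$.

Put $c_0=10^5$.
There are three cases.

{\it Case 1: $m\le8c_0^2$.}
Use $\Lambda=x^m-1$.
Now $\alpha$ permutes the $2m$ mutually orthogonal copies of $M\oplus M'$ in two cycles of length $m$.
Let $P$ be the sum of one copy from each cycle.
It is hyperbolic; for $K=\FF_q\times\FF_q$ this holds because its rank is even.
Take $d=4m+4$ generators $s_j$ of $V_1$.
Then (F1)--(F3) hold, and $\rk P\ge(n-md)/m$.
So (F4) holds for large $n$.

{\it Case 2: $m>8c_0^2$ and $\nu<c_0$.}
As $\alpha^{2\nu}$ is $K$-linear, $m$ divides $8\nu(q^2-1)$.
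Hence $m'=\gcd(m,q^2-1)>c_0$.
The irreducible factors of $x^{m'}-1$ over $\FF_0$ have degree at most $2\nu$, so we can choose $\Lambda$ with $c_0\le\lambda<3c_0$.
The matrices $C^{\pm1}$ and their transposes have cyclic vectors.
After the adjustment, $V_1^\perp$ is therefore generated by $\lambda^{-1}\dim_{\FF_q}V_1^\perp$ vectors.
So $V$ is generated by at most $2n/c_0+12c_0+4$ vectors.
Adding zero vectors to make their number divisible by $4$, we can apply Lemma~\ref{few} for large $n$.

{\it Case 3: $\nu\ge c_0$.}
We use the classical cyclic vector argument.
Let $U$ be an $\FF_q$-space with a $\theta$-semilinear bijection $\alpha$, and let $v$ generate an invariant $\FF_q$-subspace of the largest possible dimension $r$.
Suppose that $r<\min(\nu,\dim U)$, and take $v'$ outside this subspace.
Then
\[\bigwedge_{i=0}^r\big(v\alpha^i+\xi^{\theta^i}v'\alpha^i\big)=0\quad\mbox{for all }\xi\in\FF_q.\]
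The $2^{r+1}$ monomials in the expansion are distinct powers of $\xi$ with exponents at most $q-1$, so all coefficients vanish.
But the coefficient of $\xi^{\theta^r}$ is $v\wedge\dots\wedge v\alpha^{r-1}\wedge v'\alpha^r\ne0$.
Hence $r\ge\min(\nu,\dim U)$.
Applying this to $V$ and its successive quotients, we see that $V$ is generated by at most $2n/c_0+1$ vectors.
Again Lemma~\ref{few} applies for large $n$.
\end{proof}

\subsection{The coverings}

\begin{construction}\label{cons}
Given a frame, write $P=W\perp Y\perp Z\perp Z'$, where $W$ is hyperbolic, $Z$ and $Z'$ are hyperbolic planes, and $Y$ has a basis of mutually orthogonal hyperbolic pairs $e_j,f_j$ and $e_j',f_j'$ for $1\le j\le d$.
Put
\[v_j=s_j+e_j\alpha+y_j+e_j'+y_j',\quad\mbox{where }y_j\in\l f_1,\dots,f_d\r,\ y_j'\in\l f_1',\dots,f_d'\r.\]
Since $m\ge3$, we have $(v_i,v_j\alpha)=(s_i,s_j\alpha)+\mu(e_i,y_j)^\theta$.
Choose the $y_j$ to make all these values zero.
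By varying the $y_j'$, we can give $v_1,\dots,v_d$ any Gram matrix of the relevant kind, and any values of $Q$ compatible with it.
Choose them so that the $v_j$ are a basis of a hyperbolic subspace $I_0$.
Thus $I_0\perp I_0\alpha$.
Define
\[\begin{array}{lll}
I=I_0\perp Y\alpha^3\perp Z\perp Z\alpha^2\perp Z'\perp Z'\alpha^3,&\quad\beta=\alpha^3,&\quad\mbox{if }k=1,\\
I=I_0\perp Y\alpha^2\perp Z\perp Z\alpha\perp Z'\perp Z'\alpha,&\quad\beta=\alpha,&\quad\mbox{if }k=2.
\end{array}\]
Then $I$ is hyperbolic of rank $5d+8$, while $\rk W\ge96d-4\ge12(5d+8)$.

Let $A=\Omega(W)$.
Let $b\in A$ be an element of order $3$ which permutes three orthogonal hyperbolic planes cyclically and is trivial on their orthogonal complement $W'$ in $W$.
Choose $I'\subseteq W'\beta$ isometric to $I$.
Let $\tau$ be an involutory isometry which interchanges the orthogonal subspaces $I$ and $I'$ and is trivial on $(I+I')^\perp$.
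\end{construction}

\begin{proposition}\label{large}
If $k\le2$, $\ell\ge5$ and $n\ge n_0$, then $G$ is realizable.
\end{proposition}
\begin{proof}
Apply Construction~\ref{cons} to the frame given by Proposition~\ref{frame}.
The element $\tau$ is a product of an even number of conjugate involutions, each interchanging two planes.
Hence $\tau\in\Omega(V)$.
If $k=1$, let $L=\Omega(V)$ and $u=\tau$.
If $k=2$, let $L=\Omega(V)\times\Omega(V)$ with $(x,y)^g=(y^\alpha,x)$, identify $\Omega(V)$ with the first factor, and let $u=\tau^g$.
In both cases $L/\Z(L)=N$.
By $(*)$, there is $a$ with $A=\l a,b\r$.
We check the hypotheses of Lemma~\ref{seed}.

Condition (1) follows from (F1).
By (F1) and (F2), $I\perp W\alpha^i$ for $|i|\le6$, and $I'\perp W\alpha^i$ for those $|i|\le6$ with $W\alpha^i\ne W\beta$.
Also $b^\beta$ is trivial on $I+I'$.
This gives (2), apart from the relation $[u,u^g]=1$, which is clear for $k=2$.
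For $k=1$, it remains to see that $I\perp I\alpha$.
We have $I_0\perp I_0\alpha$ and $I_0\subseteq S+Y+Y\alpha$.
As $m\ge5$, it follows that $I_0+Y\alpha^3$ is orthogonal to $I_0\alpha+Y\alpha^4$.
The translates of $Z$ in $I$ and $I\alpha$ have exponents $\{0,2\}$ and $\{1,3\}$, and those of $Z'$ have exponents $\{0,3\}$ and $\{1,4\}$.
In each case the two sets are disjoint modulo $m$, so $I\perp I\alpha$.

If $a^6\in\Z(A)$, then the normal closure of $b$ in $A$, which is $A$, is generated by six conjugates of $b$.
Then $W=[W,A]$ has rank at most $36$, which is false.
This proves (3).

Let $D=\l\tau,\tau^\alpha,\tau^{\alpha^2}\r$ and $\delta=6(5d+8)$.
Then $\dim_{\FF_q}[V,D]\le\delta$, and the kernel of $D$ on $[V,D]$ is abelian.
So the nonabelian simple sections of $D$ have order less than $q^{\delta^2}$.
On the other hand, $|A/\Z(A)|>q^{(\rk W)^2/4}\ge q^{\delta^2}$.
This proves (4).

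Lemma~\ref{seed} now gives an admissible element whose $\l g\r$-conjugates generate a group containing all $\l\alpha\r$-conjugates of $A$ and $\tau$.
Put $U=W\beta$ and $U'=U\tau$, so that $I\subseteq U'$.
Our group contains $\Omega(U\alpha^i)$ and $\Omega(U'\alpha^i)$ for all $i$.
The sum of the subspaces $U\alpha^i$ and $U'\alpha^i$ is a submodule containing $P$ and the $v_j$, hence also the $s_j$.
By (F3), it is $V$.

The subspaces $U$ and $U'$ share the three planes permuted by $b^\beta$.
If $k=1$, then $U'$ shares $Z\alpha^2$ with $U'\alpha^2$, and shares $Z'\alpha^3$ with $U'\alpha^3$.
If $k=2$, then $U'$ shares $Z\alpha$ with $U'\alpha$.
So the subspaces can be ordered as in Lemma~\ref{chain}, and our group is $L$.
Passing to $N$, we conclude by Lemma~\ref{admissible}.
\end{proof}

\section{Groups of bounded rank}\label{sec:bounded}

\begin{lemma}\label{fix}
Let a finite group $L\l x\r$, with $L$ normal, act on a set on which $L$ is transitive.
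Then $x$ fixes at most $|\C_L(x)|$ points.
\end{lemma}
\begin{proof}
The average number of fixed points on the coset $Lx$ is $1$, and this coset contains $|L|/|\C_L(x)|$ conjugates of $x$.
\end{proof}

We recall some facts from \cite[Sections~1.15 and~2.5]{GLS}.
Let $\G_{\rm ad}$ be a simple adjoint algebraic group in characteristic $p$.
Let $\mathcal A$ be the group generated by its algebraic automorphisms, the standard $p$-Frobenius map, and the special isogeny when there is one.
Assigning to these the values $1$, $p$ and $\sqrt p$ defines a homomorphism on $\mathcal A$, which we call the {\it level}.
Its kernel consists of the algebraic automorphisms.
An element $\sigma$ of level $q>1$ is a Steinberg endomorphism, and
\[|\G_{\rm ad}^\sigma|\le(q+1)^{\dim\G_{\rm ad}}\le q^{3\dim\G_{\rm ad}}.\]
If $T=O^{p'}(\G_{\rm ad}^\sigma)$ is simple, then $\C_{\mathcal A}(\sigma)$ induces all of $\Aut(T)$, and $\C_{\mathcal A}(T)=\l\sigma\r$.

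\subsection{Automorphisms of large order}\

For $T$ of bounded rank and large level $q$, we use two known bounds.
Every non-trivial irreducible character of $T$ has degree at least $q/3$ \cite{LaSe}, and hence every proper subgroup has index at least $q/3$.
An almost simple group with socle $T$ has $O(\log\log q)$ conjugacy classes of maximal subgroups \cite[Theorem~1.3]{LMS}.

\begin{proposition}\label{long}
For each $r$ there is $\ell_0$ such that $G$ is realizable whenever $k\le2$, $\G_{\rm ad}$ has rank at most $r$, and $\ell\ge\ell_0$.
\end{proposition}
\begin{proof}
We have $\ell/2\le m\le|\Out(T)|=O(\log q)$, so $m$ and $q$ tend to infinity with $\ell$.
Let $\psi\in\C_{\mathcal A}(\sigma)$ induce $\alpha^2$.
Choose $\rho\in\l\psi,\sigma\r$ of the least level greater than $1$, say $q^{1/j}$.
Then $j$ is an integer and $\alpha^{2j}$ is induced by an algebraic automorphism.
So $\alpha^{2j}$ has order at most $6(r+1)$ in $\Out(T)$, and $j\ge m/(12(r+1))$.
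As $\C_T(\alpha^2)\le\G_{\rm ad}^\rho$, for large $\ell$ we obtain
\[|\C_T(\alpha)|\le|\C_T(\alpha^2)|\le q^{1/10}.\]

Let $B=T{:}\l\alpha\r$, and choose $y$ uniformly from the class $\alpha^T=\alpha^B$.
By the Frobenius formula, the probability that $\alpha y$ is conjugate to $\alpha^2$ is
\[\frac1{m|\C_T(\alpha^2)|}\sum_{\chi\in{\rm Irr}(B)}\frac{\chi(\alpha)^2\,\overline{\chi(\alpha^2)}}{\chi(1)}.\]
The linear characters contribute $m$ to the sum.
By column orthogonality, the others contribute at most $3|\C_B(\alpha)|\,|\C_B(\alpha^2)|^{1/2}/q$ in absolute value, and this is less than $m/2$ for large $q$.
So the probability is at least $\frac12q^{-1/10}$.

If $\l\alpha,y\r\ne B$, then $\alpha$ and $y$ lie in a maximal subgroup $M$ with $TM=B$.
By Lemma~\ref{fix}, $\alpha$ lies in at most $|\C_T(\alpha)|$ conjugates of $M$, and $y$ lies in a given conjugate with probability at most $|\C_T(\alpha)|/|B:M|$.
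Hence $\l\alpha,y\r\ne B$ with probability $O(q^{-4/5}\log\log q)$.

For large $\ell$, some $y$ therefore satisfies both $\l\alpha,y\r=B$ and $|\alpha y|=|\alpha^2|$.
Apply Lemma~\ref{pair} if $k=1$, and Lemma~\ref{k=2} if $k=2$.
\end{proof}

\subsection{Automorphisms of Frobenius type}\

We need a theorem of Larsen and Pink \cite[Theorem~0.5]{LP}.
For each simple root system there is a representation $\varrho$ of the adjoint Chevalley group scheme with the following property.
If $\Gamma\le\G_{\rm ad}(\overline{\FF}_p)$ is finite and every $\Gamma$-invariant subspace for $\varrho$ is $\G_{\rm ad}$-invariant, then $(\G_{\rm ad}^{F_1})'\le\Gamma\le\G_{\rm ad}^{F_1}$ for some Steinberg endomorphism $F_1$.

\begin{proposition}\label{frob}
Fix $\ell\ge5$ and the root system of $\G$.
Let $k=1$, and let $g$ be of Frobenius type, with $F$ of level $q_0$.
If $q_0$ is large enough, then $G$ is realizable.
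\end{proposition}
\begin{proof}
Let $r$ be the rank of $\G$, and put $q=q_0^\ell$ and $\ell'=|g^2|$.
Implied constants depend only on $r$ and $\ell$.
Consider the triangle group
\[\l x,\xi\mid x^\ell=(x\xi)^\ell=(x^2\xi)^{\ell'}=1\r.\]
The elements $\xi^{x^i}$, for $0\le i<\ell$, generate a torsion-free normal subgroup $\Pi$ of index $\ell$.
It is a surface group of genus $\gamma=\lfloor(\ell-1)/2\rfloor\ge2$.
These generators embed $\mathcal Y=\Hom(\Pi,\G)$ in $\G^\ell$.

We first show, by the method of \cite{LS}, that $\mathcal Y$ is irreducible of dimension $\delta=(2\gamma-1)\dim\G$.
It is a fibre of a morphism $\G^{2\gamma}\to\G$, so every component has dimension at least $\delta$.
For the split structure over $\FF_p$, the Frobenius formula gives
\[|\mathcal Y(\FF_{p^j})|=|\G(p^j)|^{2\gamma-1}\sum_{\chi}\chi(1)^{2-2\gamma}.\]
The sum tends to $1$ as $j\to\infty$, because $\G(p^j)$ has $O(p^{jr})$ classes and its non-trivial degrees are at least a constant times $p^{jr}$ \cite{LaSe}.
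The claim now follows from the Lang--Weil estimate \cite{LW}.

The map
\[\Phi(x_0,\dots,x_{\ell-1})=(Fx_{\ell-1},Fx_0,\dots,Fx_{\ell-2})\]
is the Frobenius map of an $\FF_{q_0}$-structure on $\mathcal Y$.
By \cite{LW}, we have $|\mathcal Y^\Phi|=(1+o(1))q_0^\delta$, and a subvariety of bounded degree and dimension $j$ contains $O(q_0^j)$ of these points.
A point of $\mathcal Y^\Phi$ has the form $(X,X^g,\dots,X^{g^{\ell-1}})$, where $X\in\G^{F^\ell}$ and $(gX)^\ell=(g^2X)^{\ell'}=1$.
Let $\Gamma\le T\le\G_{\rm ad}$ be generated by the images of its coordinates.
By Lemma~\ref{pair}, it suffices to find a point with $\Gamma=T$.

Let $\mathcal Y_1$ be the set of points at which the words of length at most $(\dim\varrho)^2$ in the coordinates have, under $\varrho$, the same linear span as $\G$.
This set is open.
It is non-empty, since $\Pi$ maps onto a free group of rank two, and so onto $\G(p^j)$ for all large $j$.

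Let $\kappa$ send a point of $\mathcal Y$ to the $\ell$-tuple of classes of the semisimple parts of its coordinates.
It has finite fibres on the homomorphisms from $\Pi$ into a fixed maximal torus.
So its image has dimension at least $2\gamma r$.
Hence the open set $\mathcal Y_2$ on which the fibres of $\kappa$ have local dimension at most $\delta-2\gamma r$ is non-empty.
As $\mathcal Y$, $\varrho$ and $\kappa$ are defined over $\ZZ$, the complements of $\mathcal Y_1$ and $\mathcal Y_2$ have bounded degree.
They contain $O(q_0^{\delta-1})$ points of $\mathcal Y^\Phi$.

Take a point of $\mathcal Y^\Phi\cap\mathcal Y_1\cap\mathcal Y_2$, and let $F_1$ be given by the Larsen--Pink theorem.
Suppose that $F_1$ has level greater than $q^{1/2}$.
Since $F^\ell$ centralizes $(\G_{\rm ad}^{F_1})'$, it is a power of $F_1$.
Hence $F^\ell=F_1$ and $\Gamma=T$.

Up to conjugacy there are $O(\log q)$ Steinberg endomorphisms of level at most $q^{1/2}$, and each stabilizes $O(q^{r/2})$ semisimple classes.
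So if $\Gamma\ne T$, there are $O(q^{r/2}\log q)$ possibilities for the class of the semisimple part of $X$.
This class determines the value of $\kappa$.
The number of such points is therefore
\[O\big(q_0^{\,\delta-2\gamma r+\ell r/2}\log q_0\big).\]
Since $2\gamma\ge\ell-2>\ell/2$, this is $o(q_0^\delta)$.
Thus $\Gamma=T$ for most points of $\mathcal Y^\Phi$.
\end{proof}

\section{Field extensions of $\PSL(2,q)$}\label{sec:psl2}

Let $q=q_0^\ell$ with $\ell\ge5$.
Let $T=\PSL(2,q)$ and $L=\PGL(2,q)$ act on the projective line, and let $g$ be the map $z\mapsto z^{q_0}$.
Then $\C_L(g)=\PGL(2,q_0)$ has order $h=q_0^3-q_0$.
Let $\calI$ be the set of involutions $X\in L$ such that $gX$ is $L$-conjugate to $g$.
These are commutators $[g,s]$ with $s\in L$, so they lie in $T$.

\begin{lemma}\label{lower}
$|\calI|\ge(q-q_0)^2/h$.
\end{lemma}
\begin{proof}
Let $s=\left(\begin{smallmatrix}x&y\\ z&1\end{smallmatrix}\right)$ with $z\notin\FF_{q_0}$.
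If $s$ is invertible, then $[g,s]=(s^g)^{-1}s$ is non-trivial in $L$.
It is an involution when its trace vanishes, that is, when
\[x+x^{q_0}=y^{q_0}z+yz^{q_0}.\]
For fixed $z$ this equation is $\FF_{q_0}$-linear in $(x,y)$, and has at least $q$ solutions.
For a singular matrix we have $x=yz$, and the equation becomes $(y-y^{q_0})(z-z^{q_0})=0$.
So exactly $q_0$ solutions are singular.
We obtain at least $(q-q_0)^2$ elements $s\in L$, and the fibres of $s\mapsto[g,s]$ have size $h$.
\end{proof}

Put $\epsilon=28$ if $p$ is odd, and $\epsilon=0$ if $p=2$.
Put $\omega=q_0^2+1$ if $\ell$ is even, $\omega=\sqrt{q_0}\,(q_0+1)$ if $\ell$ is odd and $q_0$ is a square, and $\omega=0$ otherwise.

\begin{lemma}\label{upper}
The number of $X\in\calI$ with $\l g,X\r\ne T{:}\l g\r$ is at most
\[\mathcal B=\frac{(q_0+1)q}{q_0}+q_0(q-1)+\epsilon h+\omega q+h\sum_rq^{2/r},\]
where $r$ runs over the odd primes such that $q$ is an $r$-th power.
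\end{lemma}
\begin{proof}
For such $X$, the involutions $X^{g^i}$ generate a proper $g$-invariant subgroup $H$ of $T$.
We go through Dickson's list \cite[II.8.27]{Hup}, noting that $gX$ fixes exactly $q_0+1$ points of the line.

(1). Suppose that $H$ has a non-trivial normal $p$-subgroup.
Then $H$ fixes a unique point, which is one of the $q_0+1$ points fixed by $g$.
Taking it to be $\infty$, we have $X:z\mapsto\eta-z$.
Each of the $q_0$ finite fixed points $z$ of $gX$ determines $\eta=z+z^{q_0}$.
So this case gives at most $(q_0+1)q/q_0$ involutions.

(2). Suppose that $H$ is dihedral, with rotation subgroup of order at least $3$ and prime to $p$.
Then $X$ interchanges the two points over $\overline{\FF}_p$ fixed by the rotations, and this pair is $g$-invariant.
Given the pair, any fixed point of $gX$ outside it determines $X$.
There are $q_0(q_0+1)/2$ pairs of $\FF_{q_0}$-points, each giving at most $(q-1)/(q_0+1)$ involutions.
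There are $q_0(q_0-1)/2$ pairs of conjugate points.
Each gives at most $(q-1)/(q_0-1)$ involutions if $\ell$ is even, and at most $(q+1)/(q_0+1)\le(q-1)/(q_0-1)$ if $\ell$ is odd.
The total is at most $q_0(q-1)$.

(3). Suppose that $p$ is odd and $H$ is $\ZZ_2$, $\ZZ_2^2$, ${\rm S}_4$ or ${\rm A}_5$.
The subgroups of $T$ of each kind are conjugate in $L$, so at most $h$ of them are $g$-invariant by Lemma~\ref{fix}.
This gives at most $(1+3+9+15)h$ involutions.

(4). Otherwise, $H$ is conjugate to $\PSL(2,q_1)$ or $\PGL(2,q_1)$ for a proper subfield $\FF_{q_1}$.
The points fixed by its Sylow $p$-subgroups form a subline over $\FF_{q_1}$.
Choose a prime $r$ with $\FF_{q_1}\subseteq\FF_{q^{1/r}}$.
Our subline lies in a unique subline over $\FF_{q^{1/r}}$, which is invariant under $g$ and $X$.
The stabilizer in $L$ of the latter has at most $q^{2/r}$ involutions.
By Lemma~\ref{fix}, at most $h$ sublines over $\FF_{q^{1/r}}$ are $g$-invariant.

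For $r=2$ we replace $h$ by $\omega$, as follows.
The sublines correspond bijectively to the $L$-conjugates $x\iota$ of $\iota:z\mapsto z^{\sqrt q}$.
A $g$-invariant subline has $x\in\PGL(2,q_0)$ and $xx^\iota=1$.
If $\ell$ is even, this says that $x^2=1$, which has at most $q_0^2+1$ solutions.
If $\ell$ is odd, Lang's theorem shows that there are $|\PGL(2,q_0):\PGL(2,\sqrt{q_0})|=\omega$ solutions.
\end{proof}

\begin{proposition}\label{psl2}
The group $G=\PSL(2,q){:}\l g\r$ is realizable.
\end{proposition}
\begin{proof}
We first show that $|\calI|>\mathcal B$.
By Lemma~\ref{lower}, $|\calI|/q>q_0^{\ell-3}$.
The numbers $q^{2/r}$ are distinct powers of $p^2$, so their sum is at most $\frac43q^{2/3}$.
Thus it suffices that
\[q_0^{\ell-3}\ge q_0+\tfrac32+28q_0^{3-\ell}+\omega+\tfrac43q_0^{3-\ell/3}.\]
Replace $\omega$ by its upper bound $\sqrt{q_0}\,(q_0+1)$ when $\ell=5$, and by $q_0^2+1$ when $\ell\ge6$.
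The inequality then holds for $(q_0,\ell)=(7,5)$, $(3,6)$ and $(2,7)$.
The ratio of the right side to the left decreases with $q_0$, and also with $\ell$ for $\ell\ge6$.
This leaves five cases, in which Lemmas~\ref{lower} and~\ref{upper} give the following values.
\[\begin{array}{c|ccccc}
(q_0,\ell)&(2,5)&(3,5)&(4,5)&(5,5)&(2,6)\\ \hline
|\calI|\ge&150&2400&17340&81120&641\\
\mathcal B&134&1938&16572&25730&638
\end{array}\]

Hence $G=\l g,X\r$ for some $X\in\calI$.
The subgroup $\l g,g^X\r$ is normalized by $g$ and by the involution $X$.
So it contains $T$, and equals $G$.
Finally, $gg^X=(gX)^2$ has order $|g^2|$, and Lemma~\ref{pair} applies.
\end{proof}

\vskip0.1in
\noindent{\bf Proof of Theorem~\ref{main}:}
The statement for $\ell\le4$ is in Lemma~\ref{pair}, and part~(i) is Proposition~\ref{k>2}.
So let $k\le2$ and $\ell\ge5$, in which case $T$ is of Lie type.
There is a constant $r_0$ such that, if the ambient algebraic group has rank greater than $r_0$, then $T$ is a classical group as in Section~\ref{sec:large} with $n\ge n_0$.
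Thus Proposition~\ref{large} gives part~(ii).
Together with Proposition~\ref{long} for $r=r_0$, it gives part~(iii).
\qed

\vskip0.1in
\noindent{\bf Proof of Theorem~\ref{field}:}
By Theorem~\ref{main}, only finitely many root systems and values of $\ell$ can give exceptions in part~(i).
For each of these, Proposition~\ref{frob} bounds $q_0$.
Part~(ii) is Proposition~\ref{psl2}.
\qed

\end{document}
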